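\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}

\title{Symmetric Hitting Times in Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2012, Georgakopoulos asked whether a connected graph must be regular if the expected hitting times of its simple random walk satisfy $H(u,v)=H(v,u)$ for all vertices $u,v$. Palacios and Markowsky later returned to the question and predicted that it must.

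We show that it need not. There is a graph with symmetric hitting times on $144$ vertices whose degrees are $14$ and $18$, and there are such graphs in which the maximum degree $\Delta$ exceeds the minimum degree $\delta$ by an arbitrarily large amount. We also identify what limits this difference. Every irregular graph with symmetric hitting times satisfies
\[
  \Delta-\delta<\frac{\lambda_2}{1-\lambda_2},
\]
where $\lambda_2$ is the second largest eigenvalue of the walk, and our examples attain this bound up to an absolute constant factor. In particular, symmetric hitting times do force regularity when $\lambda_2\le1/2$. On the other hand, no amount of expansion makes them force walk-regularity.

The bound comes from the low-order spectral moments of the walk at a single vertex. For the examples, we use effective resistances to reduce the symmetry of all hitting times to one Diophantine equation, which we solve over a family of edge-transitive expanders.
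\end{abstract}

\tableofcontents

\section{Introduction}

A random walk usually needs different amounts of time for the two directions of a journey. On a star, for instance, it moves from a leaf to the centre in one step, while the way back to that leaf takes a long time. Write $H(u,v)$ for the \emph{expected hitting time} of $v$ for the simple random walk started at $u$ on a connected graph with $m$ edges. In a well-connected graph of large minimum degree, $H(u,v)$ is close to $2m/d_v$, where $d_v$ is the degree of the target~\cite{LRH}. Vertices of large degree are thus easy to reach, and one expects any difference between degrees to be visible as an asymmetry of $H$.

\paragraph*{Graphs with symmetric hitting times.}
We call a connected graph \emph{hitting-symmetric} if
\[
  H(u,v)=H(v,u)\qquad\text{for all vertices }u,v.
\]
Such graphs are called \emph{reversible} in~\cite{Geo} and \emph{highly symmetric} in~\cite{PM}. Vertex-transitive graphs are hitting-symmetric. More generally, Aldous~\cite{Aldous} observed that it suffices for the return probabilities of the walk to be independent of the starting vertex. As Georgakopoulos~\cite{Geo} pointed out, this condition says that the graph is \emph{walk-regular} in the sense of Godsil and McKay~\cite{GM}: every power of its adjacency matrix has constant diagonal. Walk-regular graphs are regular, which led him to the following problem.

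\begin{problem}[Georgakopoulos, 2012; {\cite[Problem~2.1]{Geo}}]
\label{prob:main}
Must a hitting-symmetric graph be regular? If so, must it be walk-regular?
\end{problem}

Opinions on the answer have differed. Georgakopoulos suspected that it is negative. Palacios and Markowsky~\cite[\S3]{PM} posed both questions again in 2020. They expected hitting-symmetric graphs that are not walk-regular to exist, but guessed that irregular ones do not.

\paragraph*{Contributions.}
We settle Problem~\ref{prob:main}, and we determine up to a constant factor how far apart the degrees can be in terms of the relaxation time. Let $\Delta$ and $\delta$ denote the maximum and the minimum degree. Let $\lambda_2$ be the second largest eigenvalue of the transition matrix, and let
\[
  \trel:=\frac1{1-\lambda_2}
\]
be the \emph{relaxation time}.

\begin{theorem}[Irregular hitting-symmetric graphs]
\label{thm:examples}
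The following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
  \item There is a hitting-symmetric graph on $144$ vertices with degrees $14$ and $18$.
  \item There are an absolute constant $c>0$ and a sequence of hitting-symmetric graphs along which $\Delta-\delta\to\infty$ and $\Delta-\delta\ge c\,\trel$.
\end{enumerate}
\end{theorem}

The graph in part~(i) is easy to describe. Take an independent set of nine vertices and seven copies of $K_9$, and join each copy to the independent set by a perfect matching. Then replace every vertex by two nonadjacent twins. Remark~\ref{rem:check} shows how to verify this example by hand.

Our second result shows that the order of growth in part~(ii) is optimal.

\begin{theorem}[The degree gap]
\label{thm:gap}
If $G$ is hitting-symmetric and not regular, then
\[
  \Delta-\delta<\trel-1=\frac{\lambda_2}{1-\lambda_2}.
\]
In particular, every hitting-symmetric graph with $\lambda_2\le1/2$ is regular.
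\end{theorem}

Thus the first question in Problem~\ref{prob:main} has a positive answer for good expanders. The second has a negative answer even for them.

\begin{theorem}[Expansion does not force walk-regularity]
\label{thm:regular}
For every $\varepsilon>0$, there is a regular hitting-symmetric graph that is not walk-regular and whose transition matrix has all its eigenvalues other than $1$ in $[-\varepsilon,\varepsilon]$.
\end{theorem}

Palacios and Markowsky~\cite[\S3]{PM} also asked whether a hitting-symmetric graph on at least three vertices can have a cut vertex or a bridge. It has neither, as we note in Corollary~\ref{cor:cut}.

\paragraph*{Proof strategy.}
Section~\ref{sec:prelim} gives two tests for hitting-symmetry, one spectral and one electrical. The spectral test says that a certain diagonal entry of the Green function is proportional to the degree. In Section~\ref{sec:gap}, we expand this entry in spectral moments. The moments of order zero and one do not depend on the neighbourhood of the vertex, and the quadratic moment is at most $1/\delta$. The higher moments can magnify it by a factor of at most $\trel$, and this gives Theorem~\ref{thm:gap}.

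For an irregular example, then, the vertices of large degree must carry slow eigenfunctions. We arrange this in Section~\ref{sec:constructions} by placing them in large cliques with few outgoing edges. The main difficulty is that the two effects, degree and slowness, must cancel exactly in a graph without adjustable edge weights. We connect the cliques along an edge-transitive bipartite graph, so that Foster's theorem determines the relevant resistance. We then replace each vertex by $t$ twins. The electrical test becomes a single equation, linear in $t$, for which we give a polynomial family of integer solutions.

\paragraph*{Related work.}
By Tetali's formula~\cite{Tetali}, a graph is hitting-symmetric exactly when the degree-weighted sum $\sum_wd_wR(v,w)$ of effective resistances is independent of $v$; see Georgakopoulos and Wagner~\cite{GW}. Chang and Xu~\cite{CX} studied these graphs through the Chung--Yau invariants. Palacios and Markowsky~\cite[Proposition~4]{PM} proved regularity under the additional assumption that all edges have the same effective resistance. Hitting-symmetric graphs are also the zeros of the asymmetry term recently studied by Tamura, Palacios, and Petojevi\'c~\cite{TPP}.

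The closest recent work concerns \emph{resistance-regular} graphs, in which the unweighted sum $\sum_wR(v,w)$ is independent of $v$. Zhou, Wang, and Bu~\cite{ZWB} asked whether these must be regular, and Khan and Haidar~\cite{KH} have shown that they need not be. This does not give an irregular example for Problem~\ref{prob:main}, because an irregular resistance-regular graph is never hitting-symmetric (Corollary~\ref{cor:cut}). For regular graphs the two notions coincide. The point of Theorem~\ref{thm:regular} is therefore the expansion, and we claim no priority for the mere existence of a regular example that is not walk-regular.

Our tools have the following sources. The spectral formula for hitting times is from Lov\'asz~\cite{Lovasz}. Von Luxburg, Radl, and Hein~\cite{LRH} proved that $H(u,v)/2m=1/d_v+O(\trel/\delta^2)$ for $u\ne v$. For hitting-symmetric graphs, this already gives $\Delta-\delta=O(\trel)$ when $\delta$ is a sufficiently large multiple of $\trel$; Theorem~\ref{thm:gap} removes that hypothesis and has constant one. We separate the quadratic and cubic moments from a tail of order at least four, as Bodirsky, Ciardo, and Kang~\cite{BCK} do for Kemeny's constant, although we work with one diagonal entry instead of a trace. The matrix identity behind the electrical test is well known~\cite{Bapat}. In the language of Devriendt and Lambiotte~\cite{DL}, the test says that the resistance curvature equals the stationary distribution.

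\paragraph*{Notation.}
Graphs are finite, simple, and connected, and have at least two vertices. For $G=(V,E)$, we put $m=|E|$ and $\pi_v=d_v/2m$. We write $A$ for the adjacency matrix, $D$ for the diagonal matrix of degrees, $T=D^{-1}A$ for the transition matrix, and $L=D-A$ for the Laplacian, whose pseudoinverse is $L^+$. The all-one vector and matrix are $\one$ and $J$, and $[k]=\{1,\dots,k\}$. With $R(u,v)$ denoting effective resistance, we set
\[
  \rho(v):=\sum_{u\sim v}R(u,v),
  \qquad
  h(v):=\sum_{u\sim v}\frac1{d_u}.
\]
The facts about electrical networks that we use are stated in Appendix~\ref{app:glossary}.

\section{Preliminaries: Two tests for symmetry}
\label{sec:prelim}

Let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_{|V|}$ be the eigenvalues of $T$. Let $\phi_1,\dots,\phi_{|V|}$ be corresponding orthonormal eigenvectors of the similar matrix $D^{-1/2}AD^{-1/2}$, so that $\phi_1(v)^2=\pi_v$. By~\cite[Theorem~3.1]{Lovasz},
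\[
  H(u,v)=2m\sum_{i\ge2}\frac1{1-\lambda_i}
  \left(\frac{\phi_i(v)^2}{d_v}-\frac{\phi_i(u)\phi_i(v)}{\sqrt{d_ud_v}}\right).
\]
Consequently,
\begin{equation}\label{eq:spectral}
  H(u,v)-H(v,u)=2m\left(\frac{Z_v}{d_v}-\frac{Z_u}{d_u}\right),
  \qquad\text{where}\quad
  Z_v:=\sum_{i\ge2}\frac{\phi_i(v)^2}{1-\lambda_i}.
\end{equation}
Tetali's formula~\cite{Tetali} expresses the same difference as
\begin{equation}\label{eq:tetali}
  H(u,v)-H(v,u)=\sum_{w\in V}d_w\bigl(R(v,w)-R(u,w)\bigr).
\end{equation}

\begin{lemma}\label{lem:tests}
The following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
  \item $G$ is hitting-symmetric;
  \item $Z_v/d_v$ is independent of $v$;
  \item $\rho(v)=2-d_v/m$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence of (i) and (ii) follows from~\eqref{eq:spectral}. Let $\zeta$ be the vector of diagonal entries of $L^+$. The matrix of effective resistances is $R=\zeta\one^\top+\one\zeta^\top-2L^+$. Since $L\one=0$ and $LL^+=I-J/|V|$, we obtain
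\begin{equation}\label{eq:LR}
  LR=z\one^\top-2I,
  \qquad\text{where}\quad
  z:=L\zeta+\frac2{|V|}\one.
\end{equation}
As $R$ has zero diagonal, $(LR)_{vv}=-\rho(v)$, and therefore $z_v=2-\rho(v)$.

Let $\mathbf d$ be the vector of degrees. By~\eqref{eq:tetali}, condition~(i) says that $R\mathbf d$ is constant. Since $G$ is connected, this is equivalent to $LR\mathbf d=0$. By~\eqref{eq:LR}, we have $LR\mathbf d=2mz-2\mathbf d$, which vanishes exactly when (iii) holds.
\end{proof}

We record two consequences. The first rests on the fact that cut vertices have nonpositive resistance curvature; cf.~\cite{DL}.

\begin{corollary}\label{cor:cut}
Let $G$ be hitting-symmetric. Then $G$ has no cut vertex, and it has no bridge unless $G=K_2$. If $G$ is also resistance-regular, then it is regular.
\end{corollary}

\begin{proof}
In every graph, $R(u,v)\ge1/d_v$ for $u\ne v$, as one sees by identifying all vertices other than $v$. Hence $\rho(v)\ge1$. If $v$ is a cut vertex, then $G$ is the union of two connected subgraphs that meet only in $v$, each with at least one edge. The resistance between two vertices of either subgraph is the same as in $G$. Thus $\rho(v)\ge2$, contrary to Lemma~\ref{lem:tests}(iii). In a graph other than $K_2$, every bridge has an endpoint that is a cut vertex.

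If $G$ is resistance-regular, then $LR\one=0$, so~\eqref{eq:LR} gives $z_v=2/|V|$ for all $v$. Since also $z_v=d_v/m$, the graph is regular.
\end{proof}

For an integer $t\ge1$, the \emph{blow-up} $G[t]$ has vertex set $V\times[t]$, with $(u,i)$ adjacent to $(v,j)$ whenever $u\sim v$. Its transition matrix is $T\otimes(J/t)$, so $G$ and $G[t]$ have the same nonzero transition eigenvalues. We define the \emph{defect} of a vertex $v$ of $G$ by
\begin{equation}\label{eq:defect}
  \eta_t(v):=\rho(v)+(t-1)\bigl(h(v)-1\bigr)-2+\frac{d_v}{m},
\end{equation}
where all quantities on the right refer to $G$.

\begin{lemma}\label{lem:blowup}
The graph $G[t]$ is hitting-symmetric if and only if $\eta_t(v)=0$ for every $v\in V$. Moreover, $\sum_{v\in V}\eta_t(v)=0$ for every graph $G$.
\end{lemma}

\begin{proof}
Let $Q=J/t$ be the orthogonal projection onto the constant vectors in $\mathbb R^t$. The Laplacian of $G[t]$ is $tL\otimes Q+tD\otimes(I-Q)$, and its pseudoinverse is
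\[
  \frac1t\,L^+\otimes Q+\frac1t\,D^{-1}\otimes(I-Q).
\]
For $u\ne v$, the resistance between $(u,i)$ and $(v,j)$ is therefore
\[
  \frac{R(u,v)}{t^2}+\frac{t-1}{t^2}\left(\frac1{d_u}+\frac1{d_v}\right).
\]
Summing over the neighbours $(u,i)$ of $(v,j)$ gives
\[
  \frac1t\Bigl(\rho(v)+(t-1)\bigl(h(v)+1\bigr)\Bigr)
  =2-\frac{td_v}{t^2m}+\frac{\eta_t(v)}t.
\]
The vertex $(v,j)$ has degree $td_v$, and $G[t]$ has $t^2m$ edges. The first assertion now follows from Lemma~\ref{lem:tests}(iii).

For the second, Foster's theorem gives $\sum_v\rho(v)=2(|V|-1)$, while $\sum_vh(v)=|V|$ and $\sum_vd_v=2m$.
\end{proof}

\section{Bounding the degree gap}
\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. We first estimate $Z_v$ from both sides in an arbitrary graph.

\subsection{The spectral moments at a vertex}

\begin{lemma}\label{lem:moments}
Every vertex $v$ satisfies
\[
  1+\frac1\Delta-2\pi_v
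  \;<\;Z_v+2\pi_v\;\le\;
  1+\trel\left(\frac1\delta-\pi_v\right).
\]
\end{lemma}

\begin{proof}
For $k\ge0$, put
\[
  M_k:=\sum_{i\ge2}\lambda_i^k\phi_i(v)^2=(T^k)_{vv}-\pi_v.
\]
Since $G$ has no loops and $T$ is nonnegative,
\[
  M_0=1-\pi_v,\qquad
  M_1=-\pi_v,\qquad
  M_2=\frac{h(v)}{d_v}-\pi_v,\qquad
  M_3\ge-\pi_v.
\]
Note also that $1/\Delta\le h(v)/d_v\le1/\delta$.

For $i\ge2$, we have
\[
  \frac1{1-\lambda_i}
  =1+\lambda_i+\frac{\lambda_i^2}{1-\lambda_i}
  \le1+\lambda_i+\trel\lambda_i^2.
\]
Hence $Z_v\le M_0+M_1+\trel M_2$, which gives the upper bound.

For the lower bound, we expand two steps further:
\[
  Z_v=M_0+M_1+M_2+M_3+\sum_{i\ge2}\frac{\lambda_i^4\phi_i(v)^2}{1-\lambda_i}.
\]
Every term of the last sum is nonnegative, and at least one is positive because $M_1\ne0$. It follows that $Z_v>1+1/\Delta-4\pi_v$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:gap}}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
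Choose vertices $u$ and $v$ with $d_u=\Delta$ and $d_v=\delta$, and set
\[
  s:=\frac{\delta\Delta}{2m}=\delta\pi_u=\Delta\pi_v.
\]
Since $2m\ge\delta|V|>\delta\Delta$, we have $0<s<1$. By Lemma~\ref{lem:tests}(ii), the ratio $(Z_w+2\pi_w)/d_w$ is independent of $w$. Lemma~\ref{lem:moments} therefore yields
\[
  \Delta+1-2s
  <\Delta(Z_v+2\pi_v)
  =\delta(Z_u+2\pi_u)
  \le\delta+(1-s)\trel.
\]
After rearranging,
\[
  \Delta-\delta<(1-s)(\trel-1)+s.
\]
As $G$ is not regular, $s\le s(\Delta-\delta)$. Substituting this into the last term and dividing by $1-s$, we conclude that $\Delta-\delta<\trel-1$. In particular $\trel>2$, that is, $\lambda_2>1/2$.
\end{proof}

\section{The two constructions}
\label{sec:constructions}

We now build the graphs of Theorems~\ref{thm:examples} and~\ref{thm:regular}. The first four subsections deal with the irregular examples.

\subsection{An exact balance equation}

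\begin{definition}\label{def:frame}
A \emph{frame} is a connected bipartite graph $\Gamma$ with sides $X$ and $Y$ whose side-preserving automorphisms act transitively on its edges. We write $n=|X|$ and $N=|Y|$. The vertices of $X$ have a common degree $r$, and those of $Y$ have a common degree $p$, so that $nr=Np$. We always assume that $p\ge3$.

The graph $\Gamma^*$ has vertex set $X\cup E(\Gamma)$. Each $x\in X$ is adjacent to the edges of $\Gamma$ containing it, and two distinct edges of $\Gamma$ are adjacent if they have the same endpoint in $Y$.
\end{definition}

In other words, $\Gamma^*$ is obtained by replacing each $y\in Y$ by a clique on $p$ vertices, each of which inherits one edge at $y$. In $\Gamma^*$, the vertices of $X$ have degree $r$, all other vertices have degree $p$, and the number of edges is
\begin{equation}\label{eq:edges}
  m=\frac{Np(p+1)}2.
\end{equation}

\begin{lemma}\label{lem:resistance}
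In $\Gamma^*$, every $x\in X$ satisfies
\[
  \rho(x)=\frac{p\,(n+2N-1)}{n(p+1)}.
\]
\end{lemma}

\begin{proof}
Form a network $\mathcal N$ by subdividing each edge $e=xy$ of $\Gamma$, where $x\in X$ and $y\in Y$, with a new vertex also called $e$. Give $xe$ resistance $1$ and $ey$ resistance $1/p$. The star--mesh transformation at $y$ joins any two neighbours of $y$ by conductance $p\cdot p/p^2=1$. Eliminating all of $Y$ thus turns $\mathcal N$ into $\Gamma^*$, and we may compute the resistances of $\Gamma^*$ in $\mathcal N$.

If we suppress the subdividing vertices instead, we obtain $\Gamma$ with resistance $\ell:=1+1/p$ on every edge. By Foster's theorem and edge-transitivity, each edge $e=xy$ of $\Gamma$ satisfies
\[
  R_{\mathcal N}(x,y)=\ell\omega,
  \qquad\text{where}\quad
  \omega:=\frac{n+N-1}{Np}.
\]
Let $C\ge0$ be the effective conductance between $x$ and $y$ after the vertex $e$ is removed from $\mathcal N$. The parallel law gives $1/(\ell\omega)=1/\ell+C$, that is, $\omega=1/(1+C\ell)$. By the series and parallel laws,
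\[
  R_{\mathcal N}(x,e)
  =\left(1+\frac{C}{1+C/p}\right)^{-1}
  =\frac{1+C/p}{1+C\ell}
  =\omega+\frac{1-\omega}{p+1}
  =\frac{1+p\omega}{p+1}.
\]
The vertex $x$ has $r=Np/n$ neighbours $e$, and multiplying by $r$ gives the stated formula.
\end{proof}

\begin{proposition}\label{prop:balance}
Let $\Gamma$ be a frame and let $t\ge1$ be an integer. The graph $\Gamma^*[t]$ has $t(n+Np)$ vertices, and its degrees are $tr$ and $tp$. It is hitting-symmetric if and only if
\begin{equation}\label{eq:balance}
  (p-2)(N-1)=(n-N)\bigl(t(p+1)+1\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Only the last assertion needs proof. The side-preserving automorphisms of $\Gamma$ act on $\Gamma^*$, transitively on $X$ and transitively on $E(\Gamma)$. The defect $\eta_t$ is therefore constant on each of these two sets. Its total sum is zero by Lemma~\ref{lem:blowup}. By the same lemma, $\Gamma^*[t]$ is hitting-symmetric if and only if $\eta_t(x)=0$ for $x\in X$.

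For such a vertex, $h(x)=r/p=N/n$, and~\eqref{eq:edges} gives $d_x/m=2/(n(p+1))$. Inserting these values and Lemma~\ref{lem:resistance} into~\eqref{eq:defect}, we find
\begin{align*}
  n(p+1)\,\eta_t(x)
  &=p(n+2N-1)-(t-1)(n-N)(p+1)-2n(p+1)+2\\
  &=p(N-1)-n-N+2-t(n-N)(p+1)\\
  &=(p-2)(N-1)-(n-N)\bigl(t(p+1)+1\bigr).\qedhere
\end{align*}
\end{proof}

\subsection{The relaxation time}

The walk on $\Gamma^*$ spends about $p$ steps in a clique before leaving it. The next lemma shows that, when $\Gamma$ is an expander, the relaxation time is of no larger order.

\begin{lemma}\label{lem:relaxation}
Let $\Gamma$ be a frame, and put $\mu:=\lambda_2(\Gamma)$. For every $t\ge1$,
\[
  \trel(\Gamma^*[t])\le\frac{p+3}{1-\mu^2}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix of $\Gamma$. Since $\Gamma$ is connected and bipartite, the spectrum of $P$ is symmetric about zero and $\pm1$ are simple eigenvalues. As $\Gamma$ has more than two vertices, $0\le\mu<1$, and every eigenvalue of $P^2$ other than $1$ is at most $\mu^2$.

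Write $\lambda_2(\Gamma^*[t])=\lambda=1-\gamma$. If $\gamma\ge1/p$, the bound is immediate, so suppose that $\gamma<1/p$. Then $\lambda>0$, and hence $\lambda$ is a transition eigenvalue of $\Gamma^*$. Let $f$ be a corresponding right eigenvector. Let $f_X$ be its restriction to $X$, and let $F(y)$ be the average of $f$ over the edges of $\Gamma$ at $y\in Y$. We regard $f_X$ and $F$ as functions on $X\cup Y$ by extending them by zero.

The eigenvalue equation at a vertex $e=xy$ reads
\begin{equation}\label{eq:eigen}
  (p\lambda+1)f(e)=f(x)+pF(y).
\end{equation}
Averaging~\eqref{eq:eigen} over the edges at $y$ gives
\[
  (1-p\gamma)F=Pf_X.
\]
The average of $f$ over the edges at $x$ is $\lambda f(x)$, so averaging~\eqref{eq:eigen} over these edges gives
\[
  \Bigl(\lambda^2-\frac\gamma p\Bigr)f_X=PF.
\]
If $f_X=0$, then $F=0$, and $f=0$ by~\eqref{eq:eigen}. Thus $f_X\ne0$, and $f_X$ is an eigenvector of $P^2$ with eigenvalue
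\[
  \theta:=(1-p\gamma)\Bigl(\lambda^2-\frac\gamma p\Bigr).
\]
Both factors lie in $(0,1)$, the second because it is at least $1-3\gamma$ and $\gamma<1/p\le1/3$. Consequently $0<\theta<1$, and
\[
  \mu^2\ge\theta\ge(1-p\gamma)(1-3\gamma)\ge1-(p+3)\gamma.
\]
This is the required bound.
\end{proof}

\subsection{Expanding cubic frames}

To solve~\eqref{eq:balance}, we shall need cubic frames whose sides have size congruent to $1$ modulo $3$. We obtain expanding ones from the standard coset construction and the following theorem.

\begin{theorem}[Bourgain and Gamburd {\cite[Theorem~1]{BG}}]
\label{thm:BG}
Let $S$ be a finite symmetric subset of $\SL_2(\Z)$ generating a group with no solvable subgroup of finite index. There is a constant $c_S>0$ such that, for all sufficiently large primes $q$, the Cayley graph of $\SL_2(\F_q)$ with respect to $S$ modulo $q$ is connected and has $\lambda_2\le1-c_S$.
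\end{theorem}

\begin{lemma}\label{lem:cubic}
There is a constant $\mu_0\in(0,1)$ such that, for infinitely many $g\equiv1\pmod3$, there is a cubic frame $\Lambda$ with $g$ vertices on each side and $\lambda_2(\Lambda)\le\mu_0$.
\end{lemma}

\begin{proof}
The matrices
\[
  \alpha=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},
  \qquad
  \beta=\begin{pmatrix}-1&-1\\1&0\end{pmatrix}
\]
have order three in $\SL_2(\Z)$, and
\[
  (\alpha\beta)^2=\begin{pmatrix}1&0\\4&1\end{pmatrix},
  \qquad
  (\beta\alpha)^2=\begin{pmatrix}1&-4\\0&1\end{pmatrix}.
\]
By Sanov's theorem~\cite{Sanov}, the matrices $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ freely generate a free group, and hence so do $(\alpha\beta)^2$ and $(\beta\alpha)^2$. Theorem~\ref{thm:BG} therefore applies to $S=\{\alpha^{\pm1},\beta^{\pm1}\}$.

Let $q\equiv5\pmod9$ be a large prime; there are infinitely many by Dirichlet's theorem. Modulo $q$, the subgroups $\langle\alpha\rangle$ and $\langle\beta\rangle$ have order three and together generate $\SL_2(\F_q)$. In particular they are distinct, so they intersect trivially.

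Let the two sides of $\Lambda$ be the sets of left cosets of these two subgroups. For each $w\in\SL_2(\F_q)$, join $w\langle\alpha\rangle$ to $w\langle\beta\rangle$. The resulting graph is simple, cubic, and connected, and left multiplication is transitive on its edges. Each side has $g=(q^3-q)/3$ vertices, and $q^3-q\equiv3\pmod9$ gives $g\equiv1\pmod3$.

The line graph of $\Lambda$ is the $4$-regular Cayley graph $\mathcal C$ of Theorem~\ref{thm:BG}. If $B$ is the vertex--edge incidence matrix of $\Lambda$, then $BB^\top=A_\Lambda+3I$ and $B^\top B=A_{\mathcal C}+2I$. These positive semidefinite matrices have the same nonzero eigenvalues, so $3\lambda_2(\Lambda)+3=4\lambda_2(\mathcal C)+2$. It follows that $1-\lambda_2(\Lambda)\ge4c_S/3$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:examples}}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For part~(i), let $\Gamma$ be the complete bipartite graph with $n=9$ and $N=7$, so that $p=9$ and $r=7$. For $t=2$, both sides of~\eqref{eq:balance} equal $42$. By Proposition~\ref{prop:balance}, the graph $\Gamma^*[2]$ is hitting-symmetric. It has $2(9+63)=144$ vertices, and its degrees are $14$ and $18$.

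For part~(ii), take a frame $\Lambda$ from Lemma~\ref{lem:cubic}, and write $g=3k+1$, where $k\ge1$. Set
\[
  a:=6k^2+3k+1,\qquad b:=6k^2+1,\qquad t:=2k.
\]
Let $\Gamma$ be obtained from $\Lambda$ by replacing each vertex on the first side by $a$ copies and each vertex on the second side by $b$ copies. Two copies are adjacent when their originals are. Then $\Gamma$ is a frame, with
\[
  n=ga,\qquad N=gb,\qquad p=3a,\qquad r=3b.
\]
The four factors in~\eqref{eq:balance} are
\begin{align*}
  p-2&=(3k+1)(6k+1),
  &N-1&=3k\,(6k^2+2k+1),\\
  n-N&=3k\,(3k+1),
  &t(p+1)+1&=(6k+1)(6k^2+2k+1).
\end{align*}
The two rows have the same product. Hence $G:=\Gamma^*[t]$ is hitting-symmetric, and its degrees satisfy
\[
  \Delta-\delta=t(p-r)=18k^2.
\]

It remains to bound the relaxation time. On functions that are constant on each set of copies, the transition matrix of $\Gamma$ acts as that of $\Lambda$. It annihilates the functions that sum to zero on each set of copies. Thus $\lambda_2(\Gamma)\le\mu_0$. Since $p+3=18k^2+9k+6\le36k^2$, Lemma~\ref{lem:relaxation} gives
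\[
  \trel(G)\le\frac{2(\Delta-\delta)}{1-\mu_0^2}.
\]
As $k$ takes arbitrarily large values, part~(ii) follows with $c=(1-\mu_0^2)/2$.
\end{proof}

\begin{remark}\label{rem:elementary}
Theorem~\ref{thm:BG} is needed only to control $\trel$. To make $\Delta-\delta$ unbounded, one may instead take an integer $w\ge2$ not divisible by $3$, and let the sides of $\Lambda$ be the vectors in $(\Z/w\Z)^3$ with coordinate sum $0$ and $1$, respectively. Join $x$ on the first side to $x+e_1$, $x+e_2$, and $x+e_3$. Translations and permutations of the coordinates show that this is a cubic frame, with $g=w^2\equiv1\pmod3$. For $w=2$, the resulting hitting-symmetric graph has degrees $42$ and $60$.
\end{remark}

\begin{remark}\label{rem:check}
The example in part~(i) can be checked without resistances. Label its vertices $(i,k,j)$, with $i\in[9]$, $k\in\{0,\dots,7\}$, and $j\in[2]$. The vertices $(i,k,j)$ and $(i',k',j')$ are adjacent if $k=k'\ne0$ and $i\ne i'$, or if $i=i'$ and exactly one of $k,k'$ is zero. There are $m=1260$ edges. For the target $v=(1,1,1)$, the hitting times from the vertices $(i,k,j)\ne v$ are
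\[
\begin{array}{c|ccc}
   & k=0 & k=1 & k\ge2\\\hline
  i=1 & 179 & 140 & 196\\
  i\ge2 & 189 & 134 & 197
\end{array}
\]
as one confirms from the six first-step equations. In particular, $H(x,v)=179$ for $x=(1,0,1)$. In the other direction, the expected return time to $x$ is $2m/14=180$, and the automorphisms fixing $x$ are transitive on its neighbours. Hence $H(v,x)=179$ as well. Every vertex is the image of $x$ or $v$ under an automorphism, so~\eqref{eq:spectral} shows that all hitting times are symmetric.
\end{remark}

\subsection{Proving Theorem~\ref{thm:regular}}

The regular examples are obtained by adding a few vertices to a Latin square graph.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $s\ge2$ be a power of two, and put $d:=2s^2$. The affine plane $\mathcal P=\F_{2s}^2$ has $2d$ points and $2s+1$ directions. Choose $s$ directions, and join two points when the line through them has a chosen direction. Let $C_0$ be an additive subgroup of index two containing a line of an unchosen direction, and let $C_1$ be its other coset. Add two disjoint sets $X_0,X_1$ of $s$ new vertices each, and join every vertex of $X_i$ to every point of $C_i$. Call the resulting graph $G$, and put $X=X_0\cup X_1$. It is connected and $d$-regular, since $|C_i|=d=s(2s-1)+s$.

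\emph{Step 1: the spectrum.}
For each direction, consider the functions on $\mathcal P$ that have mean zero and are constant along the lines of that direction. These $2s+1$ spaces have dimension $2s-1$ each. They are mutually orthogonal and span the functions of mean zero. The adjacency matrix of the subgraph induced on $\mathcal P$ acts on such a space as the scalar $s$ if the direction is chosen, and as $-s$ otherwise. The function $\chi:=\one_{C_0}-\one_{C_1}$ belongs to the space of an unchosen direction.

It follows that the Laplacian of $G$ splits into the following orthogonal blocks.
\begin{enumerate}[label=\textnormal{(\alph*)}]
  \item The spaces of the chosen directions, extended by zero to $X$, give the eigenvalue $d-s$ with multiplicity $s(2s-1)=d-s$.
  \item The orthogonal complement of $\chi$ in the sum of the other spaces, extended by zero to $X$, gives the eigenvalue $d+s$ with multiplicity $(s+1)(2s-1)-1=d+s-2$.
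  \item The functions supported on $X$ that sum to zero on both $X_0$ and $X_1$ give the eigenvalue $d$ with multiplicity $2s-2$.
  \item In the bases obtained by normalising $(\one_X,\one_{\mathcal P})$ and $(\one_{X_0}-\one_{X_1},\chi)$, the last two blocks are, respectively,
  \[
    L_1=\begin{pmatrix}d&-\sqrt{ds}\\-\sqrt{ds}&s\end{pmatrix}
    \qquad\text{and}\qquad
    L_2=\begin{pmatrix}d&-\sqrt{ds}\\-\sqrt{ds}&d+s\end{pmatrix}.
  \]
\end{enumerate}
The block $L_1$ has eigenvalues $0$ and $d+s$. Hence the adjacency eigenvalues of $G$ other than $d$ are $s$, $-s$, $0$, and the two roots of $\theta^2+s\theta-ds=0$. All have modulus at most $s+\sqrt{ds}$, which is less than $\varepsilon d$ for large $s$.

Since $d\ne2s$, the number $s$ is not a root of this quadratic. The eigenspace of the adjacency eigenvalue $s$ is therefore exactly the space in~(a). The orthogonal projection onto it is a polynomial in $A$ with positive trace, and its diagonal vanishes on $X$. Thus $G$ is not walk-regular.

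\emph{Step 2: symmetry of the hitting times.}
Since $G$ is regular, $Z_v/d=L^+_{vv}$. By Lemma~\ref{lem:tests}, it suffices to show that $L^+$ has constant diagonal. Every translation of $\mathcal P$ preserves or exchanges $C_0$ and $C_1$, so it extends to an automorphism of $G$. The vertices within each $X_i$ are twins. The diagonal of $L^+$ is thus constant on $\mathcal P$ and constant on $X$. Let $\sigma_{\mathcal P}$ and $\sigma_X$ be its sums over these two sets.

We have $L_1^+=L_1/(d+s)^2$ and $\det L_2=d^2$. Adding the contributions of the blocks gives
\begin{align*}
  \sigma_{\mathcal P}&=1+\frac{d+s-2}{d+s}+\frac{s}{(d+s)^2}+\frac1d,\\
  \sigma_X&=\frac{2s-2}{d}+\frac{d}{(d+s)^2}+\frac{d+s}{d^2}.
\end{align*}
Consequently,
\[
  \frac ds\,\sigma_X-\sigma_{\mathcal P}
  =-\frac1s+\frac{d^2-s^2}{s(d+s)^2}+\frac2{d+s}
  =\frac{-(d+s)+(d-s)+2s}{s(d+s)}=0.
\]
As $|X|=2s$ and $|\mathcal P|=2d$, the two diagonal values agree.
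\end{proof}

For $s=2$, this construction gives an $8$-regular hitting-symmetric graph on $20$ vertices that is not walk-regular.

\section{Conclusion and Outlook}

Symmetry of hitting times does not imply regularity. A vertex of large degree can be exactly as hard to reach as one of small degree, provided that it lies in a region which the walk is slow to enter and to leave. Theorems~\ref{thm:examples} and~\ref{thm:gap} show that the relaxation time measures, up to a constant factor, the largest degree gap that can be offset in this way.

A first question concerns the exact amount of expansion that forces regularity. Let $\lambda^*$ be the infimum of $\lambda_2$ over all irregular hitting-symmetric graphs. Theorem~\ref{thm:gap} gives $\lambda^*\ge1/2$. In the other direction, the complete bipartite frame with $n=7$ and $N=6$ satisfies~\eqref{eq:balance} for $t=3$. It has $\mu=0$, so the case $\gamma<1/p$ in the proof of Lemma~\ref{lem:relaxation}, which gives $0<\theta\le\mu^2$, cannot occur. Hence
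\[
  \frac12\le\lambda^*\le\frac67.
\]
We do not know the value of $\lambda^*$, nor whether $(\Delta-\delta)/\trel$ can approach one.

A second question concerns the possible degree sequences. Each of our irregular examples has exactly two degrees. Their ratio is $10/7$ for the graph at the end of Remark~\ref{rem:elementary}, but it tends to one along our infinite families. Can a hitting-symmetric graph have arbitrarily many distinct degrees, and can $\Delta/\delta$ be arbitrarily large? A construction with $k$ vertex orbits has to satisfy $k-1$ balance equations at once, so these questions appear to need a further way of producing exact integer solutions.

\appendix

\section{Glossary}
\label{app:glossary}

For background on electrical networks, see~\cite[Chapters~2 and~4]{LP}.

\paragraph*{Effective resistance.}
A \emph{network} is a connected graph in which each edge $e$ has a positive conductance $c_e$, or equivalently a resistance $1/c_e$. A graph is regarded as a network with unit conductances. If $L$ is the weighted Laplacian, then the effective resistance is
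\[
  R(u,v)=L^+_{uu}+L^+_{vv}-2L^+_{uv}.
\]
Its reciprocal is the \emph{effective conductance}, which is taken to be zero if a deletion has separated $u$ from $v$. Resistances add in series, and conductances add in parallel. Identifying vertices cannot increase an effective resistance.

\paragraph*{The star--mesh transformation.}
Suppose that $y$ is joined to its neighbours $v_1,\dots,v_p$ by conductances $c_1,\dots,c_p$. Delete $y$ and, for all $i<j$, add conductance $c_ic_j/(c_1+\dots+c_p)$ between $v_i$ and $v_j$. This replaces the Laplacian by a Schur complement, and it preserves all effective resistances between the remaining vertices.

\paragraph*{Foster's theorem.}
Every network satisfies $\sum_{uv\in E}c_{uv}R(u,v)=|V|-1$; see~\cite{Foster}. In particular, if an edge-transitive graph has resistance $\ell$ on every edge, then the effective resistance between adjacent vertices is $\ell(|V|-1)/|E|$.

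\end{document}
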